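\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{fact}[equation]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\M}{\mathcal M}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Pp}{\mathbb P}
\newcommand{\V}{\mathbb V}
\newcommand{\W}{\mathbb W}
\newcommand{\s}{\mathfrak S}
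\newcommand{\Qab}{\mathbb Q^{\mathrm{ab}}}

\begin{document}
\title{The orbifold cohomology of moduli of curves of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the orbifold cohomology of the moduli stack $\M_g$ is of Tate type if and only if $g\le 7$. In these genera the orbifold cohomology of $\Mb_g$ is algebraic, and the number of $\F_q$-isomorphism classes of curves is a quasi-polynomial in $q$, away from small characteristics. For general $g$ we show that the twisted part of $H^{g-2+k}_{CR}(\M_g)$ is independent of $g$ once $g\ge 2k+8$, and we identify the stable value. We also compute the cohomology of the moduli stack of bielliptic curves in every genus.
\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Chen and Ruan \cite{CR} attached to an orbifold $X$ a cohomology theory that records the automorphisms of its points as well as its topology. The algebraic version is due to Abramovich, Graber and Vistoli \cite{AGV}. Additively, $H^\bullet_{CR}(X)$ is the cohomology of the inertia stack $I(X)$, whose objects are the points of $X$ equipped with an automorphism. Each component $Y$ of $I(X)$ enters with its degrees raised by $2a(Y)$, where $a(Y)$ is a rational number called the age. The components other than $X$ itself are the twisted sectors.

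The twisted sectors of $\M_g$ are moduli stacks of cyclic covers. Pagani and Tommasi \cite{PT} listed them, with their ages, for all $g$, and computed their cohomology for $g=3$; for genus $2$ see \cite{P1}. All the Hodge structures they found are of Tate type, and the closures of the sectors have algebraic cohomology. This paper is about what happens as the genus grows. The first result says exactly how long the Tate property lasts.

\begin{theorem}[Proposition~\ref{nontate} and Theorem~\ref{tate}]\label{mainA}
Let $g\ge2$. The orbifold cohomology of $\M_g$ is of Tate type if and only if $g\le7$. For $g\le 7$, the orbifold cohomology of $\Mb_g$ is spanned by algebraic cycles defined over a cyclotomic field.
\end{theorem}

The obstruction is the modular curve $X_1(2g-2)$, which has positive genus precisely when $g\ge8$. The main work is to show that no other obstruction appears earlier. This has an arithmetic consequence.

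\begin{corollary}[Corollary~\ref{count}]
Let $2\le g\le7$. In characteristic greater than $2g+1$, the number of $\F_q$-isomorphism classes of curves of genus $g$ over $\F_q$ is a polynomial in $q$ whose coefficients depend only on the residue of $q$ modulo a fixed integer.
\end{corollary}

Formulas of this kind are known, for instance, in genus $2$ \cite{Ca} and for hyperelliptic curves \cite{Na}. The closest earlier results concern the untwisted sector. Canning and Larson \cite{CL} proved that $\Mb_g$ has algebraic cohomology for $g\le7$. Canning, Larson, Payne and Willwacher \cite{CLPW} proved that the number of \emph{geometric} isomorphism classes is a polynomial in $q$ if and only if $g\le8$. Their work already rules out Tate type for $g\ge9$. The argument given here is independent of it and also covers $g=8$.

The second result concerns large genus. Pagani \cite{P2} showed that twisted classes first appear in degree $g-2$, so that they are invisible to Harer stability. We show that they satisfy a stability theorem of their own. The group $H^i(\M_{h,d})^{\s_d}$ does not depend on $d$ for $d>i$. We denote it by $H^i(\M_{h,\infty}/\s_\infty)$.

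\begin{theorem}[Theorem~\ref{stable}]\label{mainB}
For every rational number $k\le g/2-4$,
\[
H^{g-2+k}_{CR}(\M_g)\cong H^{g-2+k}(\M_g)\oplus\bigoplus_{0\le h\le k}H^{k-h}(\M_{h,\infty}/\s_\infty).
\]
\end{theorem}

Finally, we extend the hardest computation of \cite{PT}, that of the bielliptic sector, from genus $3$ to all genera (Theorem~\ref{biell}). For even $g$ the answer involves the modular forms of weight $g$ and level $2$.

These results do not give all the orbifold Betti numbers. We do not compute the quasi-polynomials, and Theorem~\ref{mainB} takes the ordinary cohomology of moduli of curves as an input.

In Section~\ref{sectors} we split the cohomology of a twisted sector by characters and apply Totaro's spectral sequence \cite{To}. A similar splitting is used by Putman \cite{Pu} for level structures. Section~\ref{genusone} treats covers of genus $1$ curves. Section~\ref{compact} proves the results for $g\le7$, by an equivariant version of the method of \cite{CL,CLP}. Section~\ref{age} combines Section~\ref{sectors} with a lower bound for the age.

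\subsection{Notation}
Cohomology is that of the complex points, with rational coefficients unless a character is involved. A mixed Hodge structure is \emph{of Tate type} if its weight graded pieces are sums of copies of the $\Q(-j)$. As in \cite{PT}, we put $L=[\Q(-1)]$ and $P_X(t)=\sum_i[H^i_c(X)]t^i$, with coefficients in the Grothendieck group of Hodge structures. We write $F(C,d)$ for the space of $d$ distinct ordered points of $C$, and $\Sigma_e$ for the $e$th Hirzebruch surface.

Let $Y_1(m)$ be the stack of elliptic curves $E$ with a point of order $m$, and let $\V_j$ be the local system $\Sym^jH^1(E)$. We write $S_w(m)$ for the parabolic part of $H^1(Y_1(m),\V_{w-2})$. By the Eichler--Shimura isomorphism, it vanishes exactly when $\Gamma_1(m)$ has no cusp forms of weight $w$.

\section{The cohomology of the twisted sectors}\label{sectors}

\subsection{Moduli of cyclic covers}
We recall the description in \cite[Section~2.2]{PT}. Let $A=(h,N;d_1,\dots,d_{N-1})$, with $N\ge2$ and $\sum id_i\equiv0\pmod N$. Put $d=\sum d_i$ and $S_A=\prod\s_{d_i}$. Let $a_1,\dots,a_d$ be the list in which $i$ appears $d_i$ times, and put $r_j=N/\gcd(a_j,N)$.

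The stack $\M_A$ parametrizes a smooth curve $C$ of genus $h$, disjoint reduced divisors $D_i$ of degree $d_i$, and a line bundle $\cL$ with an isomorphism $\cL^{N}\cong\cO(\sum iD_i)$. These data define a cyclic cover of $C$ of degree $N$. With $e=\gcd(N,a_1,\dots,a_d)$, the cover is connected when $\cL^{N/e}(-\sum\frac ieD_i)$ has order $e$. Its genus $g$ is then given by
\begin{equation}\label{RH}
\frac{2g-2}N=2h-2+\sum_j\Big(1-\frac1{r_j}\Big).
\end{equation}
The connected covers form an open and closed substack $\M'_A$. The nonempty stacks $\M_A'$ satisfying \eqref{RH} are the twisted sectors of $\M_g$.

\subsection{The decomposition by characters}
Let $\pi\colon\M_A\to[\M_{h,d}/S_A]$ be the map that forgets $\cL$. Then $R\pi_*\Q$ is a local system $\W$, whose stalk is the space of functions on the $N$th roots of $\cO(\sum iD_i)$ in $\Pic(C)$.

Fix $C$, with Jacobian $J$. The $N$th roots of $\cO(\sum a_jx_j)$ form a $J[N]$-torsor over the whole of $C^d$, pulled back from multiplication by $N$ on $\Pic(C)$. Hence $\W$ extends to $C^d$, and $\W\otimes\C=\bigoplus_\chi\W_\chi$, where $\chi$ runs over the characters of $J[N]=H_1(C,\Z/N)$. If we view $\chi$ as a rank one local system on $C$, then
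\[
\W_\chi\cong\chi^{a_1}\boxtimes\dots\boxtimes\chi^{a_d}.
\]
For a partition $P$ of $\{1,\dots,d\}$, let $C^P\subset C^d$ be the corresponding diagonal. For a block $B$ of $P$, put $a_B=\sum_{j\in B}a_j$.

\begin{proposition}\label{ss}
There is an $S_A$-equivariant spectral sequence converging to $H^{p+q}(F(C,d),\W_\chi)$, with
\[
E_2^{p,q}=\bigoplus_{|P|=d-q}H^p\big(C^P,\boxtimes_{B\in P}\,\chi^{a_B}\big)\otimes\bigotimes_{B\in P}H^{|B|-1}(F(\C,|B|)).
\]
For $N=2$ its invariant part is
\begin{equation}\label{inv}
\bigoplus_{a+2b=d}\Sym^aH^\bullet(C,\chi)\otimes\Sym^b\big(H^{\bullet-1}(C)(-1)\big).
\end{equation}
Here the symmetric powers are graded, and the summand $(a,b)$ lies in the row $q=b$.
\end{proposition}

\begin{proof}
Let $u\colon F(C,d)\to C^d$ be the inclusion. By \cite{To}, the sheaf $R^qu_*\Q$ is the sum, over the partitions with $d-q$ blocks, of the constant sheaves on $C^P$ with stalk $\bigotimes_BH^{|B|-1}(F(\C,|B|))$. Since $\W_\chi$ extends to $C^d$, the projection formula identifies the Leray spectral sequence of $u$ with the one in the statement.

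A permutation within a block acts trivially on $\W_\chi|_{C^P}$, because $\W_\chi$ is pulled back from $\Pic(C)$. By Arnold's computation of the rational cohomology of braid groups, $H^{n-1}(F(\C,n))^{\s_n}$ is $\Q$ for $n=1$, is $\Q(-1)$ for $n=2$, and vanishes for $n\ge3$. So only the partitions into $a$ singletons and $b$ pairs contribute invariants, and this gives \eqref{inv}.
\end{proof}

The spectral sequence exists in families and respects mixed Hodge structures. If $N$ divides every $a_B$, then the root $\cO(\sum\frac{a_B}Nx_B)$ trivializes $\W_\chi|_{C^P}$ canonically. The description of the corresponding term is therefore compatible with monodromy.

\begin{theorem}\label{comparison}
Suppose that every $a_j$ is prime to $N$. Then
\[
\pi^*\colon H^i(\M_{h,d})^{S_A}\to H^i(\M_A)
\]
is an isomorphism for $i<d/2$. If $N=2$, it is an isomorphism for $i<d-1$.
\end{theorem}

\begin{proof}
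The trivial character gives the constant summand of $\W$. Consider the Leray spectral sequence of the map from $[\M_{h,d}/S_A]$ to the stack of genus $h$ curves, which is an Artin stack if $h\le1$. It reduces the claim to the vanishing of $H^i(F(C,d),\W_\chi)^{S_A}$ for $\chi\ne1$ in the given range.

Since $H^0(C,\chi^{a_j})=0$, each singleton adds at least $1$ to the total degree in Proposition~\ref{ss}. A block of size $n\ge2$ adds at least $n-1\ge n/2$. This proves the first claim.

The graded space $H^{\bullet-1}(C)$ has a single generator of degree $1$, which is odd, and its other generators have degree at least $2$. So \eqref{inv} is concentrated in degrees at least $a+2b-1=d-1$.
\end{proof}

\section{The twisted sectors with base genus $1$}\label{genusone}

Let $h=1$ and $d>0$. Taking the Jacobian of the base curve defines a map $\M_A\to\M_{1,1}$. Up to a $\mu_N$-gerbe, its fibre over $E$ is $[X/E]$, where $X$ is the space of data $(D_i,\cL)$ on $E$ and $E$ acts by translation. The map $X\to\Pic^n(E)$ given by $\cL$, where $n=\deg\cL>0$, shows that $X=(E\times X_0)/E[n]$ for a fibre $X_0$. Hence
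\begin{equation}\label{split}
H^\bullet(X)\cong H^\bullet(E)\otimes H^\bullet([X/E]),
\end{equation}
compatibly with the decomposition by characters.

\subsection{The bielliptic sector}
Let $\mathcal B_g=\M_{(1,2;2g-2)}$.

\begin{theorem}\label{biell}
Let $g\ge3$, and put $\epsilon=1$ for even $g$ and $\epsilon=0$ for odd $g$. With sums over even $w$,
\begin{align*}
P_{\mathcal B_g}(t)={}&L^{2g-2}t^{4g-4}+L^{2g-4}t^{4g-7}+\sum_{4\le w\le g}(S_w(1)+1)L^{2g+1-2w}t^{4g-1-2w}\\
&+\sum_{4\le w\le g-1}(S_w(1)+1)L^{2g-1-2w}t^{4g-4-2w}+\epsilon\,(S_g(2)+2)\,t^{2g-2}.
\end{align*}
\end{theorem}

\begin{proof}
We record a graded local system as a polynomial in $t$, so that $H^\bullet(E)=1+\V_1t+Lt^2$. The ring $\Z[L,\V_1,t]$ is a domain, so we may cancel this factor in \eqref{split}.

The trivial character contributes $H^\bullet(F(E,2g-2)/\s_{2g-2})$ to $H^\bullet(X)$. Pagaria \cite{Pg} computed this cohomology with its weights and its $SL_2(\Z)$-action. It is
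\[
(1+\V_1t+Lt^2)\Big(\sum_{j=0}^{g-2}L^j\V_jt^{2j}+\sum_{j=0}^{g-3}L^{j+2}\V_jt^{2j+3}\Big).
\]

The pairs $(E,\chi)$ with $\chi\neq1$ are parametrized by $Y_1(2)$. For these we have $H^\bullet(E,\chi)=0$, so \eqref{inv} consists of the single row $b=n=g-1$. The spectral sequence degenerates, and the contribution is
\[
L^n\big(\V_{n-1}t^{2n-1}+(\V_n+L\V_{n-2})t^{2n}+L\V_{n-1}t^{2n+1}\big)=(1+\V_1t+Lt^2)\,L^n\V_{n-1}t^{2n-1}.
\]

Now cancel $H^\bullet(E)$ and apply Poincar\'e duality to $[X/E]$, which has dimension $2g-3$. The compactly supported cohomology of the fibres is the sum of
\[
\sum_{j=0}^{g-2}L^{2g-3-2j}\V_jt^{4g-6-2j}+\sum_{j=0}^{g-3}L^{2g-5-2j}\V_jt^{4g-9-2j}
\]
and of the push-forward of $\V_{g-2}t^{2g-3}$ from $Y_1(2)$.

For $m=1,2$, the compactly supported cohomology of $\V_j$ on $Y_1(m)$ is $Lt^2$ for $j=0$, zero for odd $j$, and $(S_{j+2}(m)+m)t$ for even $j>0$. The Leray spectral sequence over $\M_{1,1}$ has only two adjacent columns, so it degenerates. Setting $w=j+2$ gives the formula.
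\end{proof}

\begin{remark}
For $g=3$ we obtain $L^4t^8+L^2t^5$, as found in \cite{PT} by the Vassiliev--Gorinov method. For $g=6$ the Euler characteristic is $L^{10}-L^8-L^5+L^3-L+2$. At $L=2$ this equals $744$, the weighted number of bielliptic curves in the census over $\F_2$ of \cite{HKL}. The general formula proposed there lacks our last summand and gives $742$, a discrepancy that its authors note.
\end{remark}

\subsection{The obstruction for $g\ge8$}
Let $\mathcal C_g$ be the twisted sector with $h=1$, $N=2g-2$, $d_{g-1}=2$ and no other branch points. For $g=3$ it is the quadrielliptic sector $\mathcal C'$ of \cite{PT}.

\begin{proposition}\label{nontate}
For $g\ge8$ the cohomology of $\mathcal C_g$ is not of Tate type.
\end{proposition}

\begin{proof}
Put $m=g-1$. The bundle $\cL$ has degree $1$, so $\cL\cong\cO(o)$ for a unique point $o$, which we take as the origin. The branch divisor is $x+y$ with $x\ne y$. The cover is connected exactly when the sum of $x$ and $y$ in the group law has order $m$.

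Up to a gerbe, $\mathcal C_g$ is therefore open in a $\Pp^1$-bundle over $Y_1(m)$. The complement parametrizes the points $x$ such that $2x$ has order $m$. It is $Y_1(2m)$ for even $m$, and $Y_1(2m)\sqcup Y_1(m)$ for odd $m$.

If $S_2(m)\ne0$, the Euler characteristic $P_{\mathcal C_g}(-1)$ has the nonzero weight $3$ part $-LS_2(m)$. Otherwise its weight $1$ part is $S_2(2m)$. This is nonzero, because $X_1(M)$ has positive genus for $M\ge13$.
\end{proof}

\section{The compactification of the inertia stack for $g\le7$}\label{compact}

The goal of this section is the following result.

\begin{theorem}\label{tate}
Let $2\le g\le7$. The cohomology of $I(\Mb_g)$ is spanned by algebraic cycles defined over a cyclotomic field, and the cohomology of $I(\M_g)$ is of Tate type.
\end{theorem}

We work over $\Qab$. The inertia stack parametrizes pairs $(C,\sigma)$, where $\sigma$ is an automorphism of $C$.

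\subsection{Lean stacks}

\begin{definition}
A stack $X$ is \emph{lean} if, for every $i$, the lowest weight part $W_{-i}H_i^{BM}(X)$ of its Borel--Moore homology is spanned by cycles defined over $\Qab$.
\end{definition}

For smooth $X$ this says that the pure cohomology $W_iH^i(X)$ is spanned by such cycles. For quotient stacks we use equivariant homology. The following properties of lowest weight homology are standard; compare \cite{CLP}.
\begin{enumerate}[(a)]
\item Open substacks and products of lean stacks are lean. A stack stratified by lean stacks is lean.
\item If $X\to Y$ is proper and surjective and $X$ is lean, then $Y$ is lean.
\item An affine bundle over $X$, that is, a torsor under a vector bundle, is lean if and only if $X$ is lean.
\end{enumerate}
In the situation of (b) we say that $X$ \emph{covers} $Y$.

Let $\mathbf b=(b_1,\dots,b_e)$ be positive integers with sum $n$, and suppose $2\gamma-2+n>0$. Let $\cN_{\gamma,\mathbf b}$ be the stack of tuples $(C,\tau,x_1,\dots,x_e)$, where $C$ is smooth of genus $\gamma$, $\tau$ is an automorphism, and the $\tau$-orbits of the $x_j$ are disjoint and have sizes $b_j$. These stacks are the building blocks of $I(\Mb_g)$.

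\subsection{Linear models}

\begin{definition}
A \emph{linear model} of a stack of curves $\mathcal S$ is a morphism $[U/G]\to\mathcal S$ with the following properties.
\begin{itemize}
\item The group $G$ is split reductive. It is either connected, or the semidirect product of such a group with an involution that exchanges two isomorphic factors.
\item The variety $U$ is an invariant open subset of a representation $V$ of $G$.
\item The morphism is a tower of affine bundles, followed by a finite morphism that is bijective on geometric points and on their automorphism groups.
\end{itemize}
Suppose that the curve $C_u$ given by $u\in U$ is the zero locus of $u$, viewed as a section of an equivariant vector bundle $\cF$ on a $G$-variety $Y$. Suppose that $Y$ is a Hirzebruch surface or a product of Grassmannians. We say that the model \emph{separates $n$ points} if $V\to\bigoplus_{z\in Z}\cF_z$ is surjective for every set $Z$ of $n$ points on a curve $C_u$. For $n=0$ nothing is required.
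\end{definition}

\begin{lemma}\label{linear}
If $\mathcal S$ has a linear model that separates $n$ points, then the stack of tuples $(C,\tau,x_1,\dots,x_e)$ as above, with $(C,\tau)$ in $I(\mathcal S)$, is lean.
\end{lemma}

\begin{proof}
The fixed points of an affine map of finite order form a nonempty affine space. So an affine bundle induces an affine bundle on inertia stacks, and by (b) and (c) we may assume that $\mathcal S=[U/G]$. Its inertia stack is a finite disjoint union of stacks $[U^s/Z(s)]$, where $s\in G$ has finite order and centralizer $Z(s)$.

After conjugation, $s$ is a torsion point of a split maximal torus $T_0$, possibly multiplied by the involution. Moreover, $T=(T_0^s)^0$ is a maximal torus of $Z(s)$; see \cite{St} for the disconnected case. Thus $s$ is defined over $\Qab$ and $T$ is split.

Put $Y'=\prod_jY^{s^{b_j}}$. Over the sector of $s$, the stack in the statement is $[R/Z(s)]$, where $R$ is open in
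\[
\{(u,x)\in V^s\times Y'\mid u(x_j)=0\text{ for all }j\}.
\]
At a point of $R$, let $Z$ be the union of the orbits of the $x_j$. Taking $s$-invariants in the surjection $V\to\bigoplus_{z\in Z}\cF_z$, we find that
\[
V^s\to\bigoplus_j(\cF_{x_j})^{s^{b_j}}
\]
is surjective. Hence $R$ is open in a vector bundle over an open subset of $Y'$.

Every component of $Y'$ is a split product of Grassmannians and Hirzebruch surfaces. Its $T$-equivariant cohomology is generated by Chern classes, so $[Y'/T]$ is lean. By (a) and (c), so is $[R/T]$. Finally, for a Borel subgroup $B\supset T$ of $Z(s)^0$, the map $[R/T]\to[R/B]$ is a tower of affine bundles, and $[R/B]$ covers $[R/Z(s)]$.
\end{proof}

\begin{fact}\label{models}
For $2\le\gamma\le7$, the stack $\M_\gamma$ is stratified by the following loci.
\begin{enumerate}
\item Hyperelliptic curves, as divisors on $\Sigma_{\gamma+1}$; trigonal curves of genus at least $4$ and Maroni invariant $e$, as divisors on $\Sigma_e$; plane quartics; plane quintics.
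\item The remaining curves of genus $5$, which are complete intersections of three quadrics in $\Pp^4$.
\item The remaining curves of genus $6$, bielliptic ones included. They are cut out in $\Pp^5$ by a quadric and by the Pfaffians of a linear map $\mu\colon\C^6\to\bigwedge^2\C^5$ \textup{(\cite[Prop.~2.12]{DK1}, \cite[Thm.~3.7]{DK2})}.
\item The remaining curves of genus $7$ that are not bielliptic. They form four strata \textup{(\cite[Table~1]{Mu}; see also \cite[Section~3]{Ke})}:
\begin{itemize}
\item with a self-adjoint $g^2_6$, complete intersections $(3)\cap(4)$ in $\Pp(1,1,1,2)$;
\item with two $g^2_6$, complete intersections $(1,1)\cap(1,1)\cap(2,2)$ in $\Pp^2\times\Pp^2$;
\item with a $g^1_4$ and no $g^2_6$, complete intersections $(1,1)\cap(1,2)\cap(1,2)$ in $\Pp^1\times\Pp^3$;
\item with no $g^1_4$, sections of the spinor tenfold in $\Pp^{15}$ by nine hyperplanes.
\end{itemize}
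\item Bielliptic curves of genus $7$, whose bielliptic involution is unique.
\end{enumerate}
In \textup{(1)--(4)} the curve determines its embedding up to a unique automorphism of the ambient variety, and the constructions work in families.
\end{fact}

This gives linear models for the strata in (1)--(4). We take for $V$ the space of equations, and for $G$ a maximal reductive group of changes of coordinates and of equations. The affine bundles account for the unipotent automorphisms of the ambient variety, and for the choice of an equation modulo multiples of the others. The group is disconnected only for genus $4$ curves on $\Sigma_0$ and for genus $7$ curves in $\Pp^2\times\Pp^2$.

\begin{proposition}\label{blocks}
If $\gamma\ge2$, $2\gamma-2+n\le12$ and $(\gamma,n)\ne(2,10)$, then $\cN_{\gamma,\mathbf b}$ is lean.
\end{proposition}

\begin{proof}
We first check that the models (1)--(4) separate $n$ points.

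For a curve $C$ on a rational surface $Y$, the map $H^0(Y,\cO(C))\to H^0(C,\cO_C(C))$ is surjective, and $\cO_C(C)$ has degree $2\gamma-2-K_YC$. So the model separates $n$ points if $n<-K_YC$. In the four cases of (1), $-K_YC$ equals $2\gamma+6$, $\gamma+8$, $12$ and $15$. Since $n\le14-2\gamma$, this suffices unless $(\gamma,n)=(2,10)$.

In (2) we have $n\le4$, and quadrics cut out the complete series $|2K_C|$, of degree $16$.

In (3) we have $n\le2$. The form $\mu(x)$ has rank exactly $2$ at every point $x$ of the smooth curve. Hence the curve is the zero locus in $\Pp^5\times\Gr(2,5)$ of a section of
\[
\cF=\cO(2)\oplus\big(\cO(1)\boxtimes(\textstyle\bigwedge^2\C^5/\bigwedge^2\mathcal U)\big),
\]
where $\mathcal U$ is the tautological subbundle. Two points with distinct images in $\Pp^5$ are separated by a linear form, so they impose independent conditions.

In (4) we have $n=0$. Lemma~\ref{linear} now applies to all these strata.

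It remains to treat (5), where again $n=0$. The automorphism $\tau$ commutes with the bielliptic involution $\iota$, so it descends to $E=C/\iota$. If it does not act there as a translation, then $\langle\tau,\iota\rangle$ is an abelian group with rational quotient. An abelian cover of $\Pp^1$ is determined by its branch points and local monodromies. So these components are covered by stacks with coarse space $M_{0,d}$, and they are lean.

Suppose that $\tau$ induces the translation by a point $z$ of order $m$. Describe $C$ by a line bundle $\cL$ of degree $6$ on $E$ and a section of $\cL^2$. Then $m$ divides $6$, and $\tau$ is a lift $\tilde z$ of the translation to $\cL$ which fixes the section and satisfies $\tilde z^m=\pm1$. All bundles of degree $6$ are translates of one another. Since the Weil pairing is perfect, $E[6]$ permutes transitively the $m$ lifts with a given sign.

For each sign, the triples $(E,\cL,\tilde z)$ therefore form a gerbe over $Y_1(m)$, whose band is an extension of a finite group by $\mathbb G_m$. Its cohomology is generated over $H^\bullet(Y_1(m))$ by $c_1(H^0(E,\cL))$. As $X_1(m)$ has genus $0$, this gerbe is lean. Our stack is open in the vector bundle $H^0(E,\cL^2)^{\tilde z}$ over it.
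\end{proof}

\subsection{The strata of the inertia stack of $\Mb_g$}
Let $\overline I(\M_g)$ be the closure of $I(\M_g)$ in $I(\Mb_g)$. It is a union of components of the smooth proper stack $I(\Mb_g)$. Near a point $(C,\sigma)$, the inertia stack is the fixed locus of $\sigma$ on the deformation space of $C$, and $\sigma$ permutes the smoothing parameters of the nodes up to scalars. On $\overline I(\M_g)$, each $\sigma$-orbit of nodes thus contributes one local coordinate. So the boundary of $\overline I(\M_g)$ has normal crossings, with one branch for each orbit of nodes.

Let $D^{(p)}$ be the stack of pairs $(C,\sigma)$ in $\overline I(\M_g)$ with an ordered $p$-tuple of distinct orbits of nodes. It is smooth and proper.

\begin{proposition}\label{strata}
For $g\le7$, the stack $I(\Mb_g)$ and all the stacks $D^{(p)}$ are lean.
\end{proposition}

\begin{proof}
Stratify by the dual graph, together with the action of $\sigma$ and the chosen orbits of nodes. Pick a vertex $v$ in each orbit of vertices. Let $\tau_v$ be the first power of $\sigma$ that preserves $v$, acting on the normalization $C_v$ of the corresponding component. Pick a point in each $\tau_v$-orbit of the preimages of nodes on $C_v$, which we call special points. The pair $(C,\sigma)$ can be rebuilt from these data and the graph. Hence the stratum is covered by a union of components of $\prod_v\cN_{\gamma_v,\mathbf b_v}$.

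Some of these factors are not lean, so we need a further observation. Suppose that $\sigma$ preserves a vertex and a loop at that vertex. Then the covering map factors through the quotient that forgets the order of the two ends of the loop. This also holds for $D^{(p)}$, since no nodes are permuted. We say that we \emph{flip} the loop. We will show that every factor becomes lean after a suitable quotient.

Fix $v$ and drop it from the notation. We have
\[
\sum_{\text{all vertices}}(2\gamma_v-2+n_v)=2g-2\le12.
\]
If $\gamma=0$, then $\tau$ is the identity or a rotation, and the factor is covered by open subsets of tori. By Proposition~\ref{blocks}, only the cases $(\gamma,n)=(2,10)$ and $\gamma=1$ remain.

\smallskip
\emph{The case $(\gamma,n)=(2,10)$.} The stable curve is irreducible, with five nodes.

Suppose that $\tau$ fixes a node, with preimages $p$ and $q$. We flip it. If $p+q\not\sim K_C$, the series $|K_C+p+q|$ maps $C$ to a plane quartic with one node. Blowing up the node embeds $C$ in $Y=\Sigma_1$, with $-K_YC=10$. If $p+q\sim K_C$, we use the embedding in $\Sigma_3$ with a distinguished fibre, and again $-K_YC=10$. Both loci of pairs $(C,\{p,q\})$ thus have linear models that separate the other eight points, and Lemma~\ref{linear} applies.

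Suppose that $\tau$ permutes the five nodes cyclically. Then $C$ is the curve $y^2=x^5+1$ and $\tau$ has order $10$ or $5$. The factor is covered by open subsets of $C/\mu_{10}\cong\Pp^1$ or of $(C\times C)/\mu_5$. Each nontrivial character of $\mu_5$ occurs once in $H^1(C,\C)$. So the cohomology of $(C\times C)/\mu_5$ is generated by the fibres and the graphs of the powers of $\tau$.

Otherwise the nodes form orbits of sizes $2$ and $3$. Then $\tau$ has order $6$, and two of its orbits of special points have size $2$. This forces
\[
y^2=c_0^2+cx^3+c_\infty^2x^6,\qquad\tau(x,y)=(\zeta_3x,-y),
\]
where $c_0$ and $c_\infty$ specify the chosen points over $x=0$ and $x=\infty$. If the other six special points form one orbit, we normalize its chosen point to be $(1,c_1)$. We obtain an open subset of the plane with coordinates $[c_0:c_1:c_\infty]$. If they form two orbits, the chosen points are Weierstrass points, say $x=1$ and $x=\beta$. We obtain an open subset of the rational curve $(c_0/c_\infty)^2=\beta^3$. Both are lean.

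\smallskip
\emph{The case $\gamma=1$.} Here $n\le12$, and the following holds.
\begin{equation}\label{rest}
\parbox{0.8\textwidth}{If $n\ge11$, there is at most one other vertex, and it has at most three special points.}
\end{equation}
Let $\mathcal E^j$ be the $j$th fibre power of the universal elliptic curve over a modular curve. Its pure cohomology consists of monodromy invariants and of the parabolic cohomology of the $\V_i$ with $i\le j$. The invariants are generated by zero sections and diagonals. So $\mathcal E^j$ is lean if there are no cusp forms of weight at most $j+2$. There are no cusp forms up to the following weights.
\[
\begin{array}{c|c|c|c|c|c}
\Gamma_1(1)&\Gamma_1(2)&\Gamma_1(3),\ \Gamma(2)&\Gamma_1(4)&\Gamma_1(5),\ \Gamma_1(6)&\Gamma_1(m),\ m=7,8,9,10,12\\\hline
11&7&5&4&3&2
\end{array}
\]

(i) Let $\tau$ be a translation of order $m$, with $e$ orbits of special points. Then $me\le12$, and the factor is open in $\mathcal E^{e-1}$ over $Y_1(m)$. By the table it is lean, unless $m=11$, or $m=1$ and $n\ge11$.

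An orbit of odd size cannot be glued to itself, so \eqref{rest} excludes $m=11$. If $m=1$ and $n\ge11$, then \eqref{rest} gives at least four loops, and we flip four of them. The cohomology of $\Sym^2E$ involves only $\V_0$ and $\V_1$. Hence the invariant part of $H^\bullet(E^n/E)$ involves only the $\V_i$ with $i\le n-4\le8$, and the quotient is lean.

(ii) Let $\tau$ be an involution with fixed points. Suppose that the special points consist of $f$ fixed points and $e$ pairs, so that $f+2e\le12$. The factor is covered by an open substack of $\mathcal E^e$. The level is $\Gamma_1(1)$ for $f\le1$, is $\Gamma_1(2)$ for $f=2$, and is $\Gamma(2)$ for $f\ge3$. By the table, the only case left is $f\ge3$ and $e=4$. In this case, forgetting the order of two fixed points lowers the level to $\Gamma_1(2)$ and gives a lean stack.

If two fixed points are glued together, a flip achieves this. If not, then by \eqref{rest} we have $f=3$, and the three points are attached to a rational component on which $\sigma$ acts trivially. Then $\sigma$ acts by $-1$ on the three smoothing parameters, so the stratum does not meet $\overline I(\M_g)$. It occurs only in $I(\Mb_g)$, where the nodes are not labelled and the three points may be permuted.

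(iii) Let $\tau$ have fixed points and order $\nu\in\{3,4,6\}$. Then $(C,\tau)$ and its non-free orbits are rigid and defined over $\Qab$. If there are $e$ free orbits of special points, the factor is covered by open subsets of $C^e/\mu_\nu$. For $e<\nu$, an invariant monomial in the $dz_i$ and $d\bar z_i$ has equally many factors of each kind. It is then a product of $(1,1)$-classes, and these are spanned by divisors because $C$ has complex multiplication.

Since $\nu e\le12$, only $\nu=3$ with $e\in\{3,4\}$ is left. It suffices to show that $\mu_3$ can then be replaced by $\mu_6$. If at most one fixed point is special, we take that point, or any fixed point, as the origin. The involution $-1$ commutes with $\tau$ and gives the extra symmetry.

If at least two fixed points are special, then $e=3$ and $n\ge11$. The three free orbits have odd size, so one of them is attached to another vertex. By \eqref{rest}, exactly two fixed points are special, and they are glued together. We flip this loop. The involution about the third fixed point exchanges its two ends, and again gives $\mu_6$.
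\end{proof}

\begin{proof}[Proof of Theorem~\ref{tate}]
The stacks in Proposition~\ref{strata} are smooth and proper, so all their cohomology is pure. It is therefore spanned by finitely many cycles defined over $\Qab$, and hence over a cyclotomic field. By Deligne's weight spectral sequence, the graded pieces of $H^\bullet_c(I(\M_g))$ are subquotients of $\bigoplus_pH^\bullet(D^{(p)})$. So they are of Tate type, and Poincar\'e duality gives the claim.
\end{proof}

\begin{corollary}\label{count}
For $2\le g\le7$ there are finitely many Dirichlet characters $\psi_i$, integers $j_i\ge0$ and signs with the following property. Over every finite field $\F_q$ of characteristic greater than $2g+1$, the number of $\F_q$-isomorphism classes of smooth, projective, geometrically connected curves of genus $g$ is $\sum_i\pm\psi_i(q)q^{j_i}$.
\end{corollary}

\begin{proof}
A curve with automorphism group $H$ over $\F_q$ contributes $\sum_{[\sigma]}|Z_H(\sigma)|^{-1}=1$ to the weighted number of $\F_q$-points of $I(\M_g)$. So this weighted number is the number of isomorphism classes.

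An automorphism of prime order of a genus $g$ curve has order at most $2g+1$. Hence all automorphisms are tame over $\Z[1/(2g+1)!]$. Over this ring $\overline I(\M_g)$ is smooth and proper, and its boundary has relative normal crossings. The compactly supported $2$-adic cohomology of $I(\M_g)$ is therefore unramified there, and compatible with reduction.

The weight spectral sequence is Galois equivariant. By Proposition~\ref{strata}, the Galois group of $\Q$ acts on each graded piece, after a Tate twist, through the Galois group of a cyclotomic field. The trace formula concludes the proof.
\end{proof}

\section{The age grading}\label{age}

\subsection{A lower bound for the age}
We use the formula of \cite[Section~5.2]{PT}, attributed there to Fantechi. With $\{\cdot\}$ denoting the fractional part, it can be written as
\[
a(\M_A')=\sum_{l=0}^{N-1}\frac lN\,n_l,\qquad n_l=3h-3+\sum_j\Big(1-\frac1{r_j}+\Big\{\frac{la_j}N+\frac1{r_j}\Big\}\Big).
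\]

\begin{lemma}\label{agebound}
If $N=2$, then $2a(\M_A')=g-2+h$. If $N\ge3$, then $2a(\M_A')>\frac32g-6$.
\end{lemma}

\begin{proof}
For $N=2$, twice the age is the codimension. Since $d=2g+2-4h$, this equals $g-2+h$.

In general, \eqref{RH} gives $n_l=(3g-3)/N+\sum_j\varepsilon_j(l)$. The function $\varepsilon_j$ has period $r=r_j$, and in each period it takes every value $\frac1r(i-\frac{r-1}2)$, $0\le i<r$, exactly once. In particular it has mean zero. By the Cauchy--Schwarz inequality,
\[
\frac2N\sum_{l=0}^{N-1}l\,\varepsilon_j(l)=\frac2r\sum_{l=0}^{r-1}\Big(l-\frac{r-1}2\Big)\varepsilon_j(l)\ge-\frac{r^2-1}{6r}.
\]
Therefore
\begin{equation}\label{agesum}
2a(\M_A')\ge3(g-1)\Big(1-\frac1N\Big)-\sum_j\frac{r_j+1}6\Big(1-\frac1{r_j}\Big).
\end{equation}
We have $r_j\le N$, and $\sum(1-1/r_j)\le2+(2g-2)/N$ by \eqref{RH}. So the right-hand side is at least
\[
\phi(N)=(g-1)\Big(\frac83-\frac{10}{3N}\Big)-\frac{N+1}3.
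\]
The function $\phi$ is concave, with $\phi(3)=(14g-26)/9$ and $\phi(3g-3)=(15g-28)/9$. This proves the claim for $3\le N\le3g-3$.

Let $N>3g-3$, so that \eqref{RH} is less than $2/3$. A cyclic cover cannot have exactly one branch point. Hence $h=0$ and $\sum(1-1/r_j)<8/3$, so that $d\le5$. If $d=3$, the smallest $r_j$ is at most $8$. If $d=4$, the two smallest are at most $3$. If $d=5$, all are equal to $2$. In every case $\sum r_j\le2N+8$. Wiman's bound $N\le4g+2$ and \eqref{agesum} now give
\[
2a(\M_A')>3g-4-\frac{8g+12}6=\frac53g-6.\qedhere
\]
\end{proof}

\subsection{The stable twisted cohomology}
Pulling back and averaging defines a map
\[
H^i(F(C,d))^{\s_d}\to H^i(F(C,d+1))^{\s_{d+1}}.
\]
Church \cite[Corollary~3]{Ch} proved that it is an isomorphism for $d>i$. The map is defined in families over the stack of genus $h$ curves. Comparing Leray spectral sequences, we see that $H^i(\M_{h,d})^{\s_d}$ is independent of $d$ for $d>i$, as a mixed Hodge structure. This is the group $H^i(\M_{h,\infty}/\s_\infty)$.

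\begin{theorem}\label{stable}
For $k\le g/2-4$, the twisted part of $H_{CR}^{g-2+k}(\M_g)$ is isomorphic to
\[
\bigoplus_{0\le h\le k}H^{k-h}(\M_{h,\infty}/\s_\infty).
\]
In particular, it does not depend on $g$, and it vanishes unless $k$ is a nonnegative integer.
\end{theorem}

\begin{proof}
We have $g-2+k\le\frac32g-6$. By Lemma~\ref{agebound}, the only twisted sectors that contribute are the $\M_{(h,2;d)}$ with $h\le k$ and $d=2g+2-4h$. Each of them contributes its cohomology in degree $k-h$.

Since $k+3h\le4k<2g+1$, we have $k-h<d-1$. In particular $d>0$, so all these sectors are nonempty. By Theorem~\ref{comparison}, the contribution is $H^{k-h}(\M_{h,d})^{\s_d}$, and this group is in the stable range.
\end{proof}

\begin{remark}
The summand with $h=0$ is $\Q$, placed in degree $g-2$. The summand with $h=1$ can be read off from Theorem~\ref{biell}. For example, a Tate twist of $S_{12}(1)$ occurs in $H_{CR}^{g+20}(\M_g)$ for every $g\ge12$.
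\end{remark}

\end{document}
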